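\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CC}[1]{\breve{\mathscr{C}}_{#1}}
\newcommand{\pts}[1]{\langle #1\rangle}
\newcommand{\dO}{\partial_{\Omega}}
\newcommand{\dG}{\partial_{\Gamma}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
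\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Displaying ends and critical vertex sets]{Displaying ends and critical vertex sets\\ by linked tree-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C63, 05C40, 05C83}

\begin{abstract}
We characterise, for every connected graph, the sets of ends and critical vertex sets that a tame tree-decomposition can display. This solves a problem of B\"urger and Kurkofka. The tree-decompositions can always be chosen linked. As a consequence we extend their tree-decomposition theorem for vertex sets without an attached comb to all vertex sets for which this is possible, and we determine the obstructions for the others. We also characterise the sets that can be displayed when further nodes of infinite degree are allowed.
\end{abstract}

\maketitle

\section{Introduction}

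\noindent Every infinite graph $G$ has an end or a \emph{critical} vertex set: a finite set $X$ such that infinitely many components of $G-X$ have neighbourhood exactly $X$. The ends and the critical vertex sets together form a compact Hausdorff space $\Gamma(G)$, the \emph{combinatorial remainder} of $G$ \cite{KP}. The remainder of a tree is easy to see, as it consists of the ends and the nodes of infinite degree. So one would like to read off $\Gamma(G)$, or a prescribed part of it, from the tree of a tree-decomposition of $G$.

B\"urger and Kurkofka \cite{BK} made this precise. A rooted tree-decomposition $(T,\cV)$ \emph{displays} a set $\Psi\subseteq\Gamma(G)$ if the ends of $T$ correspond bijectively to the ends in $\Psi$, and the infinite-degree nodes of $T$ to the critical vertex sets in $\Psi$. The node for $X$, which we call its \emph{hub}, has to split off all but finitely many of the components that make $X$ critical. The decomposition is required to be \emph{tame}, so that critical vertex sets orient its separations just as ends do. Formal definitions are given in Section~\ref{sec:tools}.

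The main theorem of \cite{BK}, their Theorem~5, concerns the set $\dG U$ of ends and critical vertex sets in the closure of a vertex set $U$ in a connected graph. If there is no comb attached to $U$, it provides a rayless tree-decomposition that displays $\dG U$. Its parts meet $U$ finitely, its parts at non-leaves are finite, and the rank of its tree is the $U$-rank of $G$. They also display $\dG U$ when there is no star attached to $U$, and all of $\Gamma(G)$ when $G$ has a normal spanning tree. They then ask for a characterisation of the displayable sets $\Psi\subseteq\Gamma(G)$ in all connected graphs \cite[Problem~3.22]{BK}.

Since then there has been progress in two directions. The first concerns ends alone, with no condition on the nodes of infinite degree. Here Koloschin, Krill and Pitz \cite{KKP} answered a question of Carmesin \cite{Carmesin}: a set of ends can be displayed in this sense if and only if it is $G_\delta$ in the space $|G|$ formed by $G$ and its ends. Albrechtsen, Pitz and Schaut \cite{APS} showed that the decomposition can then be made \emph{linked} in the sense of Thomas \cite{Thomas}. The second direction concerns the whole remainder. Albrechtsen, Jacobs, Knappe and Pitz \cite[Theorem~4]{AJKP} displayed it by a linked tree-decomposition for all graphs with a normal spanning tree.

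Our first result solves the problem of B\"urger and Kurkofka for all graphs and all $\Psi$, and with linked decompositions.

\begin{mainresult}\label{thm:display}
For every connected graph $G$ and every $\Psi\subseteq\Gamma(G)$ the following are equivalent:
\begin{enumerate}
\item a rooted tame tree-decomposition of $G$ displays $\Psi$;
\item a linked, tight and essentially componental rooted tame tree-decomposition of $G$ displays $\Psi$;
\item $\Psi$ is closed in $\Gamma(G)$, and $\Psi\cap\Omega(G)$ is $G_\delta$ in $|G|$;
\item $\Psi$ is the set of ends and critical vertex sets in the closure of a normal tree of finite adhesion.
\end{enumerate}
\end{mainresult}

\noindent In \cite[Proposition~3.13]{BK}, the sets in (iv) are displayed by `expanding' the normal tree. So Theorem~\ref{thm:display} shows in particular that this construction reaches every displayable set.

Every set of the form $\dG U$ is closed. We can therefore remove the hypothesis on combs from the decomposition theorem of \cite{BK}, and replace it with an obstruction that is exact.

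\begin{mainresult}\label{thm:duality}
For every connected graph $G$ and every $U\subseteq V(G)$, exactly one of the following holds:
\begin{enumerate}
\item $G$ has a connected subgraph $H$ such that $H$ has a minor of uncountable colouring number and every ray of $H$ is the spine of a comb in $G$ attached to $U$;
\item $G$ has a linked rooted tame tree-decomposition $(T,\cV)$ that displays $\dG U$, whose parts meet $U$ finitely and whose parts at non-leaves are finite.
\end{enumerate}
In case \emph{(ii)}, the tree $T$ is locally finite if there is no star attached to $U$. It is rayless if and only if there is no comb attached to $U$, and then it can be chosen so that its rank is the $U$-rank of $G$.
\end{mainresult}

\noindent The obstruction comes from Pitz's proof of Halin's normal spanning tree conjecture \cite{Pitz}. Lorenz and Pitz \cite{LP} localised that theorem in a different way: $U$ lies in a normal tree if and only if all minors whose branch sets all meet $U$ have countable colouring number. Excluding those minors is not enough for (ii), as a countably infinite set $U$ in an uncountable complete graph shows.

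Displayed sets are closed only because every node of infinite degree has to be a hub. If we drop this demand, we obtain a notion of \emph{weak display} that covers both the setting of \cite{BK} and that of \cite{APS,KKP}. Now a new obstruction appears, which is familiar from Hurewicz's theorem in descriptive set theory \cite[Section~21.F]{Kechris}.

\begin{mainresult}\label{thm:weak}
For every connected graph $G$ and every $\Psi\subseteq\Gamma(G)$ the following are equivalent:
\begin{enumerate}
\item a rooted tame tree-decomposition of $G$ weakly displays $\Psi$;
\item a linked, tight and essentially componental rooted tame tree-decomposition of $G$ weakly displays $\Psi$;
\item $\Psi\cap\Omega(G)$ is $G_\delta$ in $|G|$, and no closed subspace of $\Psi$ is homeomorphic to the rationals.
\end{enumerate}
\end{mainresult}

\noindent If $\Psi$ consists of ends, then (ii) is the decomposition of \cite[Theorem~1]{APS}. If $\Psi=\Gamma(G)$, our construction gives a linked decomposition into finite parts that displays all ends and critical vertex sets, as in \cite[Theorem~4]{AJKP}. Our proofs rely on \cite{KKP}, but not on \cite{AJKP} or \cite{APS}. Already for locally finite graphs, `linked' cannot be improved to `lean' \cite{AJKP2}.

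In Section~\ref{sec:tools} we set up our tools. Section~\ref{sec:construction} contains the construction behind all three theorems. We prove Theorems~\ref{thm:display} and~\ref{thm:duality} in Section~\ref{sec:displays}, and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}.

From now on, $G=(V,E)$ is a connected graph, $\Omega=\Omega(G)$ and $\Gamma=\Gamma(G)$.

\section{Tools and terminology}\label{sec:tools}

\noindent For general terminology we follow \cite{Diestel}. We identify components with their vertex sets, and by the components of $A\subseteq V$ we mean those of $G[A]$. We write $N(A)$ for the set of neighbours of $A$ outside $A$, and $N[A]:=A\cup N(A)$. The \emph{order} of $A$ is $o(A):=|N(A)|$. Two vertex sets \emph{touch} if they meet or are joined by an edge. A set of vertex sets is \emph{point-finite} if each vertex belongs to only finitely many of them.

\subsection{Ends, critical vertex sets and normal trees}
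For finite $X\subseteq V$ and $\omega\in\Omega$, let $C(X,\omega)$ be the component of $G-X$ that contains tails of the rays in $\omega$. A \emph{direction} chooses a component $f(X)$ of $G-X$ for every finite $X$, so that $f(X')\subseteq f(X)$ whenever $X'\supseteq X$. Every direction has the form $X\mapsto C(X,\omega)$ for an end $\omega$ \cite{DK}.

Let $\CC{X}$ be the set of components of $G-X$ with neighbourhood $X$. The finite set $X$ is \emph{critical} if $\CC{X}$ is infinite. We write $\crit(G)$ for the set of critical vertex sets, and call the elements of $\Gamma=\Omega\sqcup\crit(G)$ \emph{points}. Note that a critical vertex set meets at most one component of $G-S$ for each finite $S$.

An end $\omega$ is \emph{in the closure} of $U\subseteq V$ if every $C(X,\omega)$ meets $U$. Equivalently, each ray in $\omega$ is the spine of a comb \emph{attached to} $U$, that is, with all teeth in $U$. (A subdivided infinite star is attached to $U$ if its leaves lie in $U$.) A critical vertex set $X$ is in the closure of $U$ if infinitely many members of $\CC{X}$ meet $U$. We write $\dO U$ for the set of ends and $\dG U$ for the set of points in the closure of $U$. The set $U$ is \emph{dispersed} if $\dO U=\emptyset$. It has \emph{finite adhesion} if every component of $G-U$ has finite order. We apply these terms to subgraphs via their vertex sets.

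The space $|G|$ is $V\cup\Omega$, where vertices are isolated and a basic neighbourhood of $\omega$ consists of some $C(X,\omega)$ and all the ends with tails in it. Whether a set of ends is $G_\delta$ does not depend on whether the edges are included in $|G|$ \cite[Lemma~2.5]{KKP}.

A graph has \emph{countable colouring number} if its vertices can be well-ordered so that each has only finitely many earlier neighbours. We use the following three theorems.

\begin{theorem}[{Jung \cite{Jung}; see \cite[Proposition~3.1, Theorem~3.5, Lemma~2.13]{BK}}]\label{thm:Jung}
A non-empty vertex set $W$ of a connected graph is contained in a normal tree if and only if it is a countable union of dispersed sets. The tree $T$ can then be chosen to contain $W$ cofinally, and every such tree satisfies $\dG T=\dG W$.
\end{theorem}

\begin{theorem}[{Pitz \cite[Theorem~1.1]{Pitz}}]\label{thm:Pitz}
A connected graph has a normal spanning tree if and only if all its minors have countable colouring number.
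\end{theorem}

\begin{theorem}[{Koloschin, Krill and Pitz \cite[Theorems~1.2 and~5.1]{KKP}}]\label{thm:KKP}
Let $\Phi\subseteq\Omega$.
\begin{enumerate}
\item $\Phi$ is $G_\delta$ in $|G|$ if and only if $G$ has a tree-decomposition with finite separators such that $\Phi$ is the set of ends of $G$ that correspond to ends of the decomposition tree.
\item If $\Phi$ is closed, then $\Phi=\dO W$ for a set $W\subseteq V$ of finite adhesion.
\end{enumerate}
\end{theorem}

\subsection{Tame sets}
Let $A\subseteq V$ have finite order. An end \emph{lies in} $A$ if its rays have tails in $A$. A critical vertex set $X$ \emph{lies in} $A$ if $A$ includes all but finitely many members of $\CC{X}$. We write $\pts{A}$ for the set of points that lie in $A$. A family of such sets \emph{covers} $P\subseteq\Gamma$ if each point of $P$ lies in one of them. We call $A$ \emph{tame} if every point lies in $A$ or in $V\setminus N[A]$.

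A \emph{region} is a non-empty connected vertex set of finite order. A \emph{bundle at} $X\in\crit(G)$ is the union of all but finitely many members of $\CC{X}$. Regions and bundles are called \emph{pieces}. Given $\Psi\subseteq\Gamma$, a \emph{$\Psi$-piece} is a region or a bundle at some $X\in\Psi$. All the components of a piece have the same neighbourhood as the piece.

\begin{lemma}\label{lem:tame}\leavevmode
\begin{enumerate}
\item Regions are tame. A critical vertex set lies in a region if and only if it meets that region.
\item Every bundle $K$ at $X$ is tame, and $\pts{K}$ is the disjoint union of $\{X\}$ and the sets $\pts{C}$ for the components $C$ of $K$.
\item If $A$ and $B$ are tame, then so are $A\cup B$, $A\cap B$ and $A\setminus N[B]$. The points lying in these sets are those of $\pts A\cup\pts B$, $\pts A\cap\pts B$ and $\pts A\setminus\pts B$, respectively.
\item If $A$ is tame and $\gamma\in\pts A$, then either $\gamma$ lies in a component of $A$, or $\gamma$ is a critical vertex set $X\subseteq N(A)$ and the components of $A$ with neighbourhood $X$ form a bundle at $X$.
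\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ has finite order and $Y$ is critical, then all but finitely many members of $\CC{Y}$ avoid $N(A)$. Each of these is included in $A$ or in $V\setminus N[A]$.

(i) If $Y$ meets the region $A$, then all members of $\CC{Y}$ touch $A$, so $Y$ lies in $A$. Otherwise $A$ meets only one component of $G-Y$, and $Y$ lies in $V\setminus N[A]$.

(ii) Let $Y\neq X$ be critical. If $Y$ meets a component of $K$, it lies in that component. Suppose that $Y$ avoids $K$. If $X\not\subseteq Y$, then $K\cup(X\setminus Y)$ is connected in $G-Y$. If $X\subsetneq Y$, then the components of $K$ are components of $G-Y$ that are not in $\CC{Y}$. Either way, $K$ meets at most one member of $\CC{Y}$.

(iii) is immediate from the definitions.

(iv) Ends in $\pts A$, and critical vertex sets that meet $A$, lie in a component of $A$. If $X\in\pts A$ is critical and avoids $A$, then the members of $\CC{X}$ included in $A$ are exactly the components of $A$ with neighbourhood $X$.
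\end{proof}

The sets $\pts A$ for tame $A$ are closed and open in $\Gamma$, and they form a basis of its topology. The regions $C(X,\omega)$ give a neighbourhood basis at an end $\omega$, and the bundles at a critical vertex set give a neighbourhood basis at that set. This space is compact and Hausdorff \cite{KP}, and it induces the usual topology on $\Omega$.

\begin{lemma}\label{lem:closure}
Let $U\subseteq V$. Then $\dG U$ is closed. A tame set $A$ contains infinitely many vertices of $U$ if and only if $\pts A$ meets $\dG U$.
\end{lemma}

\begin{proof}
A point lies outside $\dG U$ if and only if it lies in a tame set that meets $U$ finitely. So $\dG U$ is closed, and the backward implication holds. Every infinite vertex set has a point in its closure \cite[Lemma~2.9]{BK}. A point in the closure of $U\cap A$ cannot lie in $V\setminus N[A]$, so it lies in $A$.
\end{proof}

\subsection{Tree-decompositions displaying points}
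Let $(T,\cV)$ be a tree-decomposition of $G$ with root $r$ and finite separators. Its \emph{leaves} are the maximal nodes of $T$. For a node $t$, let $A_t$ be the set of vertices that occur only in parts at nodes $\ge t$. For $t\neq r$, let $S_t$ be the separator between $t$ and its predecessor, so that $N(A_t)\subseteq S_t$. We call $(T,\cV)$
\begin{itemize}
\item \emph{tame} if every $A_t$ is tame;
\item \emph{tight} if each $A_t$ with $t\ne r$ has a component with neighbourhood $S_t$;
\item \emph{linked} if for all $r<s\le t$ there are $\min\{|S_u|:s\le u\le t\}$ disjoint $S_s$--$S_t$ paths in $G$.
\end{itemize}
By \cite[Lemma~3.16]{BK}, this is the notion of tameness used in \cite{BK}.

Suppose that $(T,\cV)$ is tame. For each point $\gamma$, the nodes $t$ with $\gamma\in\pts{A_t}$ form a path or a ray starting at $r$. Accordingly, $\gamma$ \emph{lives at} the last node of this path or \emph{corresponds to} the end of this ray. For ends of $G$ these terms make sense without tameness.

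A node $t\neq r$ is a \emph{hub} for $X\in\crit(G)$ if $A_t$ is a bundle at $X$, the map $u\mapsto A_u$ is a bijection from the successors of $t$ to the components of $A_t$, and $S_t=S_u=X$ for all these successors $u$. By Lemma~\ref{lem:tame}~(ii), $X$ is then the only point that lives at $t$. We call $(T,\cV)$ \emph{essentially componental} if $A_t$ is connected whenever $t$ is not a hub.

\begin{definition}
A rooted tame tree-decomposition \emph{weakly displays} $\Psi\subseteq\Gamma$ if
\begin{enumerate}[label=(D\arabic*)]
\item the points that correspond to ends of $T$ are exactly the ends in $\Psi$, and this correspondence is a bijection onto $\Omega(T)$;
\item the critical vertex sets that have a hub are exactly those in $\Psi$.
\end{enumerate}
It \emph{displays} $\Psi$ if in addition
\begin{enumerate}[label=(D\arabic*),start=3]
\item every node of infinite degree is a hub.
\end{enumerate}
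\end{definition}

\noindent Conditions (D1)--(D3) together restate \cite[Definition~3.17]{BK}.

\subsection{Nests}
We shall construct tree-decompositions by choosing their sets $A_t$. A \emph{nest} is a point-finite set $\cN$ of non-empty tame sets such that $V\in\cN$ and any two members that touch are comparable under inclusion. Reverse inclusion makes $\cN$ a tree with root $V$. We call the successors of a member its \emph{children}. For $A\in\cN$ put
\[
V_A:=N[A]\setminus\bigcup\{B: B\text{ is a child of }A\}.
\]

\begin{lemma}\label{lem:nest}
The sets $V_A$ form a rooted tame tree-decomposition of $G$ in which $A_t=A$ and $S_t=N(A)$ at the node $t=A$.
\end{lemma}

\begin{proof}
Let $M(v)$ be the smallest member of $\cN$ that contains the vertex $v$. Then $v\in V_A$ if and only if $A=M(v)$ or $v\in N(A)$. In the second case $A$ touches $M(v)$, so $A\subsetneq M(v)$, and $v\in N(A')$ for all members $A'$ with $A\subseteq A'\subsetneq M(v)$. So the nodes whose parts contain $v$ form a subtree with root $M(v)$. This gives the formulas for $A_t$ and $S_t$. If $uv$ is an edge, then $M(u)\subseteq M(v)$ say, and $V_{M(u)}$ contains both $u$ and $v$.
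\end{proof}

A nest is a \emph{$\Psi$-nest} if
\begin{enumerate}[label=(N\arabic*)]
\item its members are $\Psi$-pieces, and the children of each bundle are its components;
\item the children of each region $A$ cover $\Psi\cap\pts A$;
\item every point that lies in infinitely many members belongs to $\Psi$.
\end{enumerate}

\begin{lemma}\label{lem:nestdisplays}
The tree-decomposition of a $\Psi$-nest weakly displays $\Psi$. It is tight and essentially componental, and its hubs are the bundles in the nest.
\end{lemma}

\begin{proof}
The second sentence follows from (N1). Let $A_0\supsetneq A_1\supsetneq\cdots$ be a rooted ray of the nest. Infinitely many $A_n$ are regions, and each finite vertex set avoids all but finitely many $A_n$. As the $A_n$ are infinite, Lemma~\ref{lem:closure} and compactness yield a point in $\bigcap_n\pts{A_n}$. This point is an end by Lemma~\ref{lem:tame}~(i), and it belongs to $\Psi$ by (N3). It is unique, because for every finite $X$ some $A_n$ is included in one component of $G-X$.

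By (N2), no point of $\Psi$ lives at a region. The only point living at a bundle at $X$ is $X$. So the ends in $\Psi$ correspond to ends of the tree, and the critical vertex sets in $\Psi$ have hubs. By (N1), no other critical vertex set has a hub.
\end{proof}

\section{Constructing nests}\label{sec:construction}

\noindent All three theorems rest on the following two propositions.

\begin{proposition}\label{prop:exists}
Let $\Psi\subseteq\Gamma$. If $\Psi\cap\Omega$ is $G_\delta$ in $|G|$ and no closed subspace of $\Psi$ is homeomorphic to $\Q$, then there is a $\Psi$-nest.
\end{proposition}

\begin{proposition}\label{prop:linked}
If there is a $\Psi$-nest, then there is one whose tree-decomposition is linked and in which $\pts B$ meets $\Psi$ for every child $B$ of a region.
\end{proposition}

\subsection{Copies of the rationals}
A space is \emph{scattered} if each of its non-empty subspaces has an isolated point.

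\begin{lemma}\label{lem:Q}
If $D\subseteq\crit(G)$ is not scattered, then $D$ includes a copy of $\Q$ that is closed in $\crit(G)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is non-empty and has no isolated point. Then for every $X\in D$, infinitely many $C\in\CC{X}$ have an element of $D$ lying in them. So we can choose regions $C_s$ and points $X_s\in D\cap\pts{C_s}$ for all finite sequences $s$ of natural numbers, such that $C_\emptyset=V$ and the sets $C_{sn}$ ($n\in\N$) are distinct members of $\CC{X_s}$ included in $C_s$. Note that $X_t\in\pts{C_s}$ if and only if $t$ extends or equals $s$.

Let $Q$ be the set of all $X_s$. The sets $\{X_s\}\cup\bigcup_{n\ge m}(Q\cap\pts{C_{sn}})$ for $m\in\N$ form a neighbourhood basis at $X_s$ in $Q$. So $Q$ is countable, second countable and regular, hence metrisable, and it has no isolated point. By Sierpi\'nski's theorem it is homeomorphic to $\Q$.

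Suppose that $Y\in\crit(G)\setminus Q$ is a limit point of $Q$. If $Y\in\pts{C_s}$, pick a bundle $K$ at $X_s$ with $Y\notin\pts K$. The set $Q\cap\pts{C_s}\setminus\pts K$ is covered by finitely many of the $C_{sn}$, so $Y$ lies in one of them. Hence there is a sequence $s_0,s_1,\ldots$, each term extending the previous one by one entry, such that $Y$ lies in all the regions $C_n:=C_{s_n}$. Thus $Y$ meets every $C_n$.

If $F\in\CC{Y}$ is not included in $\bigcap_nC_n$, then for all large $n$ it touches $C_{n+1}$ without being included in it. So $F$ meets $N(C_{n+1})=X_{s_n}$ for all large $n$. As each $X_{s_n}$ meets at most one component of $G-Y$, there is at most one such $F$. The other members of $\CC{Y}$ form a bundle $K\subseteq\bigcap_nC_n$ at $Y$. No point of $Q$ lies in all the $C_n$, so $\pts K$ avoids $Q$, a contradiction.
\end{proof}

\subsection{Choosing the bundles}
Elm and Kurkofka \cite{EK} showed that the separations at critical vertex sets become nested when finitely many components are discarded for each of them. We use this idea, but we also have to rule out infinite chains.

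\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Take a tree-decomposition for $\Psi\cap\Omega$ from Theorem~\ref{thm:KKP}~(i), and root it. Let $\cR$ consist of the components of all its sets $A_t$. Then $\cR$ is a nest of regions, and an end lies in infinitely many members of $\cR$ if and only if it belongs to $\Psi$. A critical vertex set $X$ lies in only finitely many members of $\cR$, namely in those it meets. Let $R(X)$ be the smallest of these.

Put $D:=\Psi\cap\crit(G)$ and $D_R:=\{X\in D:R(X)=R\}$ for $R\in\cR$. Then $D_R$ consists of the points of $\Psi$ that lie in $R$ but in no smaller member of $\cR$. So it is closed in $\Psi$, and therefore scattered by Lemma~\ref{lem:Q}. For $X\in D$ let $\rk(X)$ be the Cantor--Bendixson rank of $X$ in $D_{R(X)}$. Then $X$ has a neighbourhood in which all other points of $D_{R(X)}$ have smaller rank.

Well-order $V$, and order each $\CC{X}$ by the least vertices of its members. Let $m(X)$ be the least vertex of the second member of $\CC{X}$. For every $X\in D$ choose a bundle $K_X$ at $X$ such that
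\begin{enumerate}[label=(\alph*)]
\item $K_X\subseteq R(X)$;
\item $\rk(Y)<\rk(X)$ for all $Y\in D_{R(X)}\cap\pts{K_X}$ other than $X$;
\item $K_X$ avoids the first two members of $\CC{X}$.
\end{enumerate}
Let $\cM$ consist of the members of $\cR$, the bundles $K_X$, and their components. We show that $\cM$ is a $\Psi$-nest. First we claim:
\begin{equation}\label{eq:m}
\text{\emph{If $X,Y\in D$ and $Y$ meets $K_X$, then $m(X)<m(Y)$.}}
\end{equation}
Indeed, let $Y$ meet the component $C$ of $K_X$. Since $X$ meets at most one component of $G-Y$, one of the first two members of $\CC{Y}$ avoids $X$. Call it $F$. As $F$ touches $C$, we have $F\subseteq C$. So $m(X)<\min C\le\min F\le m(Y)$ by (c).

\begin{equation}\label{eq:nested}
\parbox{.85\textwidth}{\emph{Let $X,Y\in D$ be distinct, with $m(X)\le m(Y)$. If $K_X$ touches $K_Y$, then some component of $K_X$ meets $Y$ and includes $K_Y$.}}
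\end{equation}
By \eqref{eq:m}, $X$ avoids $K_Y$. Let $C$ and $F$ be components of $K_X$ and $K_Y$ that touch. Then $F\subseteq C$. If $Y$ avoided $C$, we would also have $C\subseteq F$, and hence $X=Y$. So $Y$ meets $C$. Now every component of $K_Y$ touches $C$ and avoids $X$, so $K_Y\subseteq C$.

Next, let $R\in\cR$ and $X\in D$. If $R$ meets $X$, then $K_X\subseteq R(X)\subseteq R$. Otherwise $R$ is included in a component of $G-X$, so it is included in a component of $K_X$ or does not touch $K_X$. Together with \eqref{eq:nested}, this shows that touching members of $\cM$ are comparable. It also shows that every member properly included in $K_X$ is included in a component of $K_X$.

\begin{equation}\label{eq:finite}
\text{\emph{For $R\in\cR$, every chain of bundles $K_X$ with $X\in D_R$ is finite.}}
\end{equation}
Indeed, by \eqref{eq:m} and \eqref{eq:nested}, the sets $X$ in such a chain have distinct values $m(X)$. By \eqref{eq:nested} and (b), $\rk(X)$ strictly decreases as $m(X)$ increases. Both take values in well-ordered sets, so the chain is finite.

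Consider the members of $\cM$ that contain a given vertex, or those in which a given point lies. They form a chain. If it contains a component of $K_X$, then it contains $K_X$, and if it contains $K_X$, then it contains $R(X)$. So by \eqref{eq:finite}, this chain can be infinite only if it has infinitely many members from $\cR$. It follows that $\cM$ is point-finite and satisfies (N3). We have also verified (N1).

For (N2), let $A\in\cM$ be a region and $\gamma\in\Psi\cap\pts A$. It suffices to find a member smaller than $A$ in which $\gamma$ lies. If $\gamma$ is an end, this exists because $\gamma$ lies in infinitely many members. If $\gamma=X\in D$, then $K_X$ is comparable with $A$, and $K_X\subsetneq A$ because $A$ meets $X$.
\end{proof}

\subsection{Optimal sets}
We now prepare the proof of Proposition~\ref{prop:linked}. As in \cite{AJKP,APS}, we work with sets whose neighbourhood is a smallest separator towards some point, and we treat those of small order first. In place of their transfinite algorithm we use the important separators of Marx \cite{Marx}. These reduce the uncrossing to finitely many steps for each set.

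Counting vertex by vertex shows that sets $A,B$ of finite order satisfy
\begin{align}
o(A\cap B)+o(A\cup B)&\le o(A)+o(B),\label{eq:sub}\\
o(A\setminus N[B])+o(B\setminus N[A])&\le o(A)+o(B).\label{eq:posi}
\end{align}
For tame $A$ and $\gamma\in\pts A$ put
\[
\kappa(A,\gamma):=\min\{o(Z): Z\subseteq A\text{ is tame and }\gamma\in\pts Z\}.
\]
A set $Z$ that attains this minimum is \emph{$(A,\gamma)$-optimal}.

\begin{lemma}\label{lem:optimal}
Let $Z\subseteq A$ be tame sets. Suppose that $Z$ is $(A,\gamma)$-optimal for some $\gamma$, or that $Z$ is a union of components of $A$. Then $\kappa(Z,\delta)=\kappa(A,\delta)$ for all $\delta\in\pts Z$.
\end{lemma}

\begin{proof}
Let $Y$ be $(A,\delta)$-optimal. It suffices to show that $o(Y\cap Z)\le o(Y)$. In the first case this follows from \eqref{eq:sub}, as $o(Y\cup Z)\ge o(Z)$. In the second case $N(Y\cap Z)\subseteq N(Y)$.
\end{proof}

A region $C\subseteq A$ is \emph{important} in $A$ if every region $C'$ with $C\subsetneq C'\subseteq A$ has larger order than $C$.

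\begin{lemma}\label{lem:important}
For each $\ell\in\N$, the set of important regions in $A$ of order at most $\ell$ is point-finite.
\end{lemma}

\begin{proof}
Suppose that infinitely many of them contain a vertex $v$. They have distinct neighbourhoods. By the sunflower lemma we find such regions $C_0,C_1,\ldots$ and a set $S$ with $N(C_i)=S\sqcup S_i$, where the $S_i$ are non-empty and disjoint. Let $C$ be the component of $G-S$ that contains $v$. Then $C_0\subsetneq C$ and $o(C)<o(C_0)$. Every path in $C$ that starts at $v$ avoids some $S_i$, and so it runs in $C_i\subseteq A$. Hence $C\subseteq A$, and $C_0$ is not important.
\end{proof}

Say that a set $Z$ \emph{crosses} a set $B$ if $Z$ touches $B$ but $Z\not\subseteq B$.

\begin{lemma}\label{lem:cross}
Let $\cZ$ be a point-finite set of pieces that contains at most one bundle at each critical vertex set. If $B$ has finite order, then only finitely many members of $\cZ$ cross $B$.
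\end{lemma}

\begin{proof}
Only finitely many members meet $N(B)$. Suppose that $Z\in\cZ$ avoids $N(B)$ and crosses $B$. Then one component of $Z$ is included in $B$, and another does not touch $B$. So $Z$ is a bundle at a set $X$ with $X\subseteq N[B]$ and $X\cap B=\emptyset$. Thus $X\subseteq N(B)$, which leaves finitely many possibilities.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $A$ be tame and $P\subseteq\Psi\cap\pts A$. Then $P$ is covered by pairwise non-touching $\Psi$-pieces, each of which is $(A,\gamma)$-optimal for some $\gamma\in P$.
\end{lemma}

\begin{proof}
For $P=\emptyset$ we take no pieces. For $P\neq\emptyset$ we apply induction on $\ell:=\max_{\gamma\in P}\kappa(A,\gamma)$, which is at most $o(A)$.

We first choose for each $\gamma\in P$ an $(A,\gamma)$-optimal piece $Z_\gamma$ whose components are important in $A$. The union of a chain of regions of order $k$ is a region of order at most $k$. So if some region is $(A,\gamma)$-optimal, Zorn's lemma gives a maximal one. It is important, and we take it as $Z_\gamma$. If no region is $(A,\gamma)$-optimal, then Lemma~\ref{lem:tame}~(iv), applied to an optimal set, shows that $\gamma$ is a critical vertex set $X$ and $\kappa(A,X)=|X|$. Then let $Z_\gamma$ be the union of all the members of $\CC{X}$ that are included in $A$. These are important: a larger region in $A$ meets $X$, so $X$ lies in it, and as it is not optimal its order exceeds $|X|$.

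A region is a component of at most two distinct sets of the form $Z_\gamma$. So by Lemma~\ref{lem:important}, the set $\{Z_\gamma:\gamma\in P\}$ is point-finite. We claim that
\begin{equation}\label{eq:absorb}
\text{\emph{if $\gamma,\delta\in P$ and $\gamma\in\pts{Z_\delta}$, then $Z_\gamma\subseteq Z_\delta$.}}
\end{equation}
We may assume that $\gamma\ne\delta$, so that $\gamma$ lies in a component $C$ of $Z_\delta$. Then $o(Z_\gamma\cap C)\ge o(Z_\gamma)$, and \eqref{eq:sub} gives $o(Z_\gamma\cup C)\le o(C)$. The set $Z_\gamma\cup C$ is connected, since either $Z_\gamma$ is a region that meets $C$, or it is a bundle at the set $\gamma$, which meets $C$. As $C$ is important, $Z_\gamma\subseteq C$. This proves \eqref{eq:absorb}.

List the distinct maximal sets among the $Z_\gamma$ as $Z_i=Z_{\gamma_i}$, with $i$ ranging over an ordinal. By point-finiteness they cover $P$. By \eqref{eq:absorb} we have $\gamma_i\notin\pts{Z_j}$ for $i\ne j$. By Lemma~\ref{lem:cross}, each $Z_i$ touches only finitely many $Z_j$. So the sets
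\[
Z_i^*:=Z_i\setminus\bigcup_{j<i}N[Z_j]
\]
are tame. They do not touch each other, and they cover $P$.

Moreover, $Z_i^*$ is $(A,\gamma_i)$-optimal. To see this, remove the finitely many relevant sets $N[Z_j]$ one at a time. If $Y\subseteq Z_i$ is $(A,\gamma_i)$-optimal and $j\ne i$, then $\gamma_j$ lies in $Z_j\setminus N[Y]$, so this set has order at least $o(Z_j)$. By \eqref{eq:posi} we get $o(Y\setminus N[Z_j])\le o(Y)$. As $\gamma_i$ lies in $Y\setminus N[Z_j]$, this set is again $(A,\gamma_i)$-optimal.

Finally we split each $Z_i^*$ into $\Psi$-pieces. For every $X\in P\cap\pts{Z_i^*}$ that lies in no component of $Z_i^*$, we unite the components with neighbourhood $X$ into a bundle, as in Lemma~\ref{lem:tame}~(iv). Every other component forms a piece by itself. The resulting pieces cover $P$ and do not touch. Each such piece $J$ has order at most $\ell$, and $\kappa(J,\gamma)=\kappa(A,\gamma)$ for all $\gamma\in\pts J$ by Lemma~\ref{lem:optimal}.

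If $J$ is $(A,\gamma)$-optimal for some $\gamma\in P$, we keep it. Otherwise $\kappa(J,\gamma)<o(J)\le\ell$ for all $\gamma\in P\cap\pts J$. Then we replace $J$ with the pieces that the induction hypothesis provides for $J$ and $P\cap\pts J$ (with none, if this set is empty). They are $(J,\gamma)$-optimal, and hence $(A,\gamma)$-optimal, for suitable $\gamma\in P$.
\end{proof}

\subsection{Linked nests}
The next lemma supplies the children of a region.

\begin{lemma}\label{lem:step}
Let $A$ be a region, and let $\cB$ be a set of pairwise non-touching tame subsets of $A$ that covers $\Psi\cap\pts A$. Then $\Psi\cap\pts A$ is covered by pairwise non-touching $\Psi$-pieces $Z\subseteq A$ such that
\begin{enumerate}
\item $o(Z)<o(A)$, or $Z$ is included in a member of $\cB$;
\item $o(Z)=\kappa(Z,\gamma)$ for some $\gamma\in\Psi\cap\pts Z$;
\item $\kappa(A,\gamma)=\min\{o(A),\kappa(Z,\gamma)\}$ for all $\gamma\in\Psi\cap\pts Z$.
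\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to $A$ and $P:=\{\gamma\in\Psi\cap\pts A:\kappa(A,\gamma)<o(A)\}$, and let $\cS$ be the resulting set of pieces. They have order less than $o(A)$, and they satisfy (ii) and (iii) by Lemma~\ref{lem:optimal}.

For $B\in\cB$, let $B'$ arise from $B$ by deleting $N[S]$ for every $S\in\cS$ that crosses $B$. By Lemma~\ref{lem:cross} there are only finitely many such $S$, so $B'$ is tame. A member of $\cS$ that is included in $B$ is also included in $B'$, and no other member touches $B'$. Let $\cS'$ consist of the members of $\cS$ that are not included in any $B\in\cB$. It contains all those that cross some $B$. Hence the members of $\cS'$ and the sets $B'$ together cover $\Psi\cap\pts A$, and no two of them touch.

Each $B'$ satisfies (iii) in place of $Z$. Indeed, let $\gamma\in\Psi\cap\pts{B'}$. We have $\kappa(B',\gamma)\ge\kappa(A,\gamma)$, which settles the case $\gamma\notin P$. If $\gamma\in P$, then $\gamma$ lies in some $S\in\cS$. This $S$ meets $B'$, so $S\subseteq B'$, and $\kappa(B',\gamma)\le\kappa(S,\gamma)=\kappa(A,\gamma)$.

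Now apply Lemma~\ref{lem:cover} to each $B'$ and $\Psi\cap\pts{B'}$. The pieces it returns satisfy (i) and (ii), and they inherit (iii) from $B'$ by Lemma~\ref{lem:optimal}. Together with $\cS'$ they are as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linked}]
Let $\cM$ be a $\Psi$-nest. For a region $A$, let $M(A)$ be the smallest member of $\cM$ that includes $A$. As $A$ is connected, (N1) implies that $M(A)$ is a region. So by (N2), the set
\[
\cB(A):=\{A\cap B: B\text{ is a child of }M(A)\text{ in }\cM\}
\]
covers $\Psi\cap\pts A$.

We build $\cN$ level by level, starting with $V$. The children of a region $A$ are the pieces given by Lemma~\ref{lem:step} for $A$ and $\cB(A)$. The children of a bundle are its components. Children are proper subsets of their parent, and siblings do not touch. So touching members of $\cN$ are comparable, and (N1) and (N2) hold. By Lemma~\ref{lem:step}~(ii), a point of $\Psi$ lies in every child of a region.

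Let $A_0\supsetneq A_1\supsetneq\cdots$ be the regions along a rooted ray of $\cN$. Then $M(A_{n+1})\subseteq M(A_n)$ for all $n$. By Lemma~\ref{lem:step}~(i), this inclusion is strict unless $o(A_{n+1})<o(A_n)$. Hence it is strict infinitely often. As $\cM$ is point-finite and satisfies (N3), no vertex belongs to all the $A_n$, and every point that lies in all of them belongs to $\Psi$. Thus $\cN$ is a $\Psi$-nest.

To prove linkedness, let $A=A_0,\ldots,A_n=B$ be members of $\cN\setminus\{V\}$, each a child of the previous one, and put $\mu:=\min_io(A_i)$. We need $\mu$ disjoint $N(A)$--$N(B)$ paths. This is trivial if $n=0$. A component of a bundle has the same neighbourhood as the bundle, so we may assume that $B$ is a child of a region. By Lemma~\ref{lem:step}~(ii) there is $\gamma\in\Psi\cap\pts B$ with $\kappa(B,\gamma)=o(B)$. For all $i<n$ we have
\[
\kappa(A_i,\gamma)=\min\{o(A_i),\kappa(A_{i+1},\gamma)\}.
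\]
This holds by Lemma~\ref{lem:step}~(iii) if $A_i$ is a region, and by Lemma~\ref{lem:optimal} if it is a bundle. Therefore $\kappa(A,\gamma)=\mu$.

Let $S$ be a finite set that separates $N(A)$ from $N(B)$. Let $Z$ be the union of $B$ and the components of $G-S$ that meet $N(B)$. Then $Z$ is tame, $\gamma\in\pts Z$ and $N(Z)\subseteq S$. Each of these components meets $N[A]$ and avoids $N(A)$, so $Z\subseteq A$. Hence $|S|\ge\kappa(A,\gamma)=\mu$, and Menger's theorem gives the paths.
\end{proof}

\section{Displays}\label{sec:displays}

\subsection{Closed sets and normal trees}
In this section we prove Theorem~\ref{thm:display}. A closed set $\Psi\subseteq\Gamma$ is compact, so it has no closed subspace homeomorphic to $\Q$.

For the next two lemmas, let $\Psi$ be closed and $\Psi\cap\Omega$ be $G_\delta$ in $|G|$. Let $\cN$ be a $\Psi$-nest as provided by Propositions~\ref{prop:exists} and~\ref{prop:linked}. For a region $A\in\cN$, let $A^\circ$ arise from $A$ by deleting $N[B]$ for every child $B$ of $A$.

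\begin{lemma}\label{lem:closed}
Every region in $\cN$ has only finitely many children, and the tree-decomposition of $\cN$ displays $\Psi$. Its parts meet every set $U$ with $\dG U\subseteq\Psi$ finitely.
\end{lemma}

\begin{proof}
The children $B$ of a region $A$ give a cover of the compact set $\Psi\cap\pts A$ by disjoint open sets $\pts B$, all of which meet it. So there are only finitely many children. This is (D3), and Lemma~\ref{lem:nestdisplays} gives (D1) and (D2).

The set $A^\circ$ is tame, and $\pts{A^\circ}$ consists of the points that live at $A$. None of them belongs to $\Psi$, so $A^\circ\cap U$ is finite by Lemma~\ref{lem:closure}. The part $V_A$ is the union of $A^\circ$ and the finitely many separators at $A$. The parts at bundles are finite.
\end{proof}

\begin{lemma}\label{lem:normal}
Every $U\subseteq V$ with $\dG U\subseteq\Psi$ is contained in a normal tree $T'$ of finite adhesion with $\dG T'=\Psi$.
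\end{lemma}

\begin{proof}
We may assume that $U\neq\emptyset$. Let $W$ consist of $U$, all the separators $N(A)$ with $A\in\cN$, and one vertex $w_C\in C$ for each component $C$ of a bundle in $\cN$.

Let $A\in\cN$ be a region. Then $A^\circ$ meets no separator, and $w_C\in A^\circ$ implies $A\subseteq C$. So $A^\circ\cap W$ is finite. As every point outside $\Psi$ lies in some $A^\circ$, we get $\dG W\subseteq\Psi$. Conversely, the vertices $w_C$ put the critical vertex sets of $\Psi$ into $\dG W$. An end $\omega\in\Psi$ lies in $\dG W$ as well. Indeed, every $C(X,\omega)$ includes a region of $\cN$ that has a child, and this region meets the neighbourhood of that child. So $\dG W=\Psi$.

Let $W_n$ be the set of vertices of $W$ that belong to no member of the $n$th level of $\cN$. Each end in $\Psi$ lies in a member of that level, so $W_n$ is dispersed. Also $W=\bigcup_nW_n$. By Theorem~\ref{thm:Jung} there is a normal tree $T'$ containing $W$ with $\dG T'=\Psi$.

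A component $C$ of $G-T'$ avoids all separators, so $N[C]$ is included in a single part. This part meets $T'$ finitely by Lemma~\ref{lem:closed}. Hence $N(C)$ is finite.
\end{proof}

\begin{lemma}\label{lem:Gdelta}
If $W\subseteq V$ has finite adhesion and is a countable union of dispersed sets, then $\dO W$ is $G_\delta$ in $|G|$.
\end{lemma}

\begin{proof}
Write $W$ as an increasing union of dispersed sets $W_n$. Let $V_n$ be the union of $W_n$ and all components $C$ of $G-W$ with $N(C)\subseteq W_n$. Every vertex, and every end outside $\dO W$, lies in the closure in $|G|$ of some $V_n$.

Let $\omega\in\dO W$ and $n\in\N$. Choose $X$ so that $C(X,\omega)$ avoids $W_n$. This connected set meets $W$, so it avoids every component $C$ of $G-W$ with $N(C)\subseteq W_n$. Thus $\omega$ is not in the closure of $V_n$. So $|G|\setminus\dO W$ is the union of the closures of the sets $V_n$.
\end{proof}

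\begin{proof}[Proof of Theorem~\ref{thm:display}]
The implication (ii)$\to$(i) is trivial, and (iii)$\to$(ii) follows from Proposition~\ref{prop:linked} and Lemmas~\ref{lem:nestdisplays} and~\ref{lem:closed}.

For (i)$\to$(iii), note that $\Psi\cap\Omega$ is $G_\delta$ by (D1) and Theorem~\ref{thm:KKP}~(i). Each point outside $\Psi$ lives at a node $t$ that is not a hub, and so has finite degree. The points living at $t$ form the set $\pts{A_t}\setminus\bigcup_u\pts{A_u}$, where $u$ ranges over the finitely many successors of $t$. This set is open, and it avoids $\Psi$ by (D1) and (D2). So $\Psi$ is closed.

Finally, (iii)$\to$(iv) is Lemma~\ref{lem:normal}, and (iv)$\to$(iii) follows from Theorem~\ref{thm:Jung} and Lemmas~\ref{lem:closure} and~\ref{lem:Gdelta}.
\end{proof}

\subsection{Obstructions}
For closed sets, the $G_\delta$ condition can be expressed by forbidden minors. The subgraph $H$ in the next proof plays the role of the dominated torsos in \cite{Pitz}.

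\begin{proposition}\label{prop:obstruction}
For every closed $\Phi\subseteq\Omega$, exactly one of the following holds:
\begin{enumerate}
\item $G$ has a connected subgraph $H$ such that $H$ has a minor of uncountable colouring number and every ray of $H$ belongs to an end in $\Phi$;
\item $\Phi$ is $G_\delta$ in $|G|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that (ii) holds. Then $V$ is a countable union of sets $V_n$ with $\dO V_n\cap\Phi=\emptyset$. Let $H\subseteq G$ be connected, with all its rays in ends from $\Phi$. Then $H$ contains no comb attached to $V_n$, so $V_n\cap V(H)$ is dispersed in $H$. By Theorems~\ref{thm:Jung} and~\ref{thm:Pitz}, all minors of $H$ have countable colouring number. So (i) fails.

Now suppose that (i) fails. We may assume that $\Phi\neq\emptyset$. By Theorem~\ref{thm:KKP}~(ii), there is a set $W$ of finite adhesion with $\dO W=\Phi$. In each component $C$ of $G-W$ choose a finite connected set $F_C$ that contains a neighbour of every vertex in $N(C)$. Let $H$ be the subgraph induced by $W$ and all the $F_C$. It is connected, because paths through $C$ can be rerouted through $F_C$. Each ray of $H$ meets $W$ infinitely often, and so belongs to an end in $\Phi$. As (i) fails, Theorems~\ref{thm:Pitz} and~\ref{thm:Jung} show that $W$ is a countable union of sets $W_n$ that are dispersed in $H$. By Lemma~\ref{lem:Gdelta} it remains to show that they are dispersed in $G$.

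Suppose that $G$ contains a comb attached to $W_n$. Given a finite set $S\subseteq V(H)$, let $S'$ be the union of $S\cap W$ and the sets $N(C)$ for the components $C$ of $G-W$ that meet $S$. All but finitely many teeth of the comb lie in one component of $G-S'$. A path in $G-S'$ between two of them passes only through components $C$ that avoid $S$, so it can be rerouted in $H-S$. Hence one component of $H-S$ contains all but finitely many teeth. These components define a direction of $H$. Its end lies in the closure of $W_n$ in $H$, a contradiction.
\end{proof}

\begin{corollary}
If $G$ has a normal spanning tree, then the displayable subsets of $\Gamma$ are exactly the closed ones.\qed
\end{corollary}

We recall the \emph{$U$-rank} from \cite[Section~3.4]{BK}. A graph has $U$-rank $0$ if it meets $U$ finitely. It has $U$-rank at most $\alpha>0$ if, after deleting some finite set of vertices, every component has $U$-rank less than $\alpha$. The \emph{rank} of a graph is its $U$-rank for $U$ its vertex set. The $U$-rank does not increase when we pass to a subgraph. It is unchanged by deleting finitely many vertices, and for a finite disjoint union it is the maximum of the $U$-ranks of the summands. We also need the following consequence of the definition.
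\begin{equation}\label{eq:rank}
\parbox{.85\textwidth}{\emph{If the components of a graph have $U$-ranks $\alpha_i$ and infinitely many of them meet $U$, then its $U$-rank is the least $\alpha\ge1$ such that $\alpha_i\le\alpha$ for all $i$ and $\alpha_i<\alpha$ for all but finitely many $i$.}}
\end{equation}
Indeed, given such an $\alpha$, we delete a witnessing set from each of the finitely many components of $U$-rank $\alpha$. Conversely, a finite set leaves all but finitely many components intact.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The set $\Psi:=\dG U$ is closed by Lemma~\ref{lem:closure}. By Proposition~\ref{prop:obstruction}, assertion (i) says that $\Psi\cap\Omega$ is not $G_\delta$. So by Theorem~\ref{thm:display}, (i) and (ii) cannot both hold.

Suppose that (i) fails, and let $\cN$ be as in Lemma~\ref{lem:closed}. Its tree-decomposition is linked and displays $\Psi$, and its parts meet $U$ finitely. To make the parts at non-leaves finite, we squeeze it as in \cite[Definition~3.19]{BK}. For each region $A\in\cN$ that has a child and satisfies $A^\circ\neq\emptyset$, attach a new leaf $t$ to $A$. Give $t$ the part $V_A$, and replace the part at $A$ with the finite set $V_A\setminus A^\circ$. Call the result $(T,\cV)$.

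The old edges keep their separations. The set $A_t=A^\circ$ is tame, and the points that lived at $A$ now live at $t$. So $(T,\cV)$ displays $\Psi$. It is still linked: we have $S_t\supseteq N(A)$, so disjoint paths to $N(A)$ contain disjoint paths to $S_t$. This proves (ii).

If $T$ has a node of infinite degree, then some critical vertex set lies in the closure of $U$. Each of its vertices is then the centre of a star attached to $U$. By (D1), $T$ is rayless if and only if $\dO U=\emptyset$, that is, if and only if there is no comb attached to $U$.

Suppose that $T$ is rayless, and let $T_A$ be the subtree of nodes $\ge A$. We show by induction on the well-founded tree $\cN$ that the rank of $T_A$ equals the $U$-rank of $G[A]$. For $A=V$ this completes the proof.

Let $A$ be a region with children $B_1,\ldots,B_n$. Up to finitely many vertices, $G[A]$ is the disjoint union of the graphs $G[B_i]$ and of $G[A^\circ]$, which has $U$-rank $0$. Likewise, $T_A$ is the disjoint union of the trees $T_{B_i}$ up to at most two nodes. So both ranks equal the maximum over the children, or $0$ if $n=0$. If $A$ is a bundle, then infinitely many of its components meet $U$, because $N(A)\in\dG U$. Now \eqref{eq:rank} gives the same value for $G[A]$ as for the forest obtained from $T_A$ by deleting its root.
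\end{proof}

Theorem~5 of \cite{BK} lists two further properties of its tree-decomposition. The first is that it is the squeezed expansion of a normal tree containing $U$ cofinally. Such a decomposition, though not necessarily a linked one, exists whenever $U\neq\emptyset$ and (ii) holds. Indeed, the down-closure of $U$ in the tree from Lemma~\ref{lem:normal} is a normal tree of finite adhesion by \cite[Lemma~2.10]{BK}, and \cite[Proposition~3.13]{BK} applies to it. The second is that the nodes whose parts meet $U$ are cofinal in $T$. We do not claim this, as it can conflict with (D2). For example, it fails if $G$ is a star and $U$ is an infinite set of leaves that misses infinitely many leaves.

\section{Weak displays}\label{sec:weak}

\noindent For Theorem~\ref{thm:weak} it only remains to show that closed copies of $\Q$ are obstructions.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
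The implication (iii)$\to$(ii) follows from Propositions~\ref{prop:exists} and~\ref{prop:linked} and Lemma~\ref{lem:nestdisplays}, and (ii)$\to$(i) is trivial.

For (i)$\to$(iii), let $(T,\cV)$ weakly display $\Psi$. Then $\Psi\cap\Omega$ is $G_\delta$ by Theorem~\ref{thm:KKP}~(i). Suppose that $Q=\{q_0,q_1,\ldots\}$ is closed in $\Psi$ and has no isolated point. Starting with the root, we choose nodes $t_0<t_1<\cdots$ such that $\pts{A_{t_n}}$ meets $Q$ and $q_n\notin\pts{A_{t_{n+1}}}$ for all $n$.

Given $t_n$, pick $q\in Q\cap\pts{A_{t_n}}$ other than $q_n$. If $q$ is an end, then by (D1) it corresponds to an end of $T$ above $t_n$, and $q_n$ does not correspond to that end. So a sufficiently high node on its rooted ray serves as $t_{n+1}$. If $q$ is critical, then by (D2) it has a hub $t\ge t_n$. As $q$ is not isolated in $Q$, the set $\pts{A_u}$ meets $Q$ for infinitely many successors $u$ of $t$. These sets are disjoint, so we can take as $t_{n+1}$ one such $u$ with $q_n\notin\pts{A_u}$.

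By compactness, some point $\gamma$ in the closure of $Q$ in $\Gamma$ lies in all the sets $A_{t_n}$. Then $\gamma\in\Psi$ by (D1), and hence $\gamma\in Q$. But $\gamma$ differs from every $q_n$, a contradiction.
\end{proof}

With Lemma~\ref{lem:Q} we obtain a simple criterion for sets that contain no ends.

\begin{corollary}
A set of critical vertex sets is weakly displayed by a rooted tame tree-decomposition, which is then necessarily rayless, if and only if it is scattered.\qed
\end{corollary}

We close by showing that the conditions in our characterisations are all needed.

\begin{example}
The remainder of an uncountable complete graph consists of a single end. This is a closed set, but it is not $G_\delta$ in $|G|$. So it cannot be displayed, even weakly.

Now let $G$ be the tree in which every vertex has countably infinite degree. Its critical vertex sets are the singletons. They form a space without isolated points. So $\crit(G)$ cannot be weakly displayed, although it satisfies the $G_\delta$ condition trivially. The set $\Omega$ is weakly displayed by the nest formed by the up-closures of the vertices, for any choice of root. It is dense in $\Gamma$ and not closed, so it cannot be displayed.
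\end{example}

\begin{thebibliography}{99}

\bibitem{AJKP2} S.~Albrechtsen, R.\,W.~Jacobs, P.~Knappe and M.~Pitz, \emph{Counterexamples regarding linked and lean tree-decompositions of infinite graphs}, arXiv:2405.06755.

\bibitem{AJKP} S.~Albrechtsen, R.\,W.~Jacobs, P.~Knappe and M.~Pitz, \emph{Linked tree-decompositions into finite parts}, arXiv:2405.06753.

\bibitem{APS} S.~Albrechtsen, M.~Pitz and R.~Schaut, \emph{Displaying prescribed sets of ends by linked tree-decompositions}, arXiv:2512.13457.

\bibitem{BK} C.~B\"urger and J.~Kurkofka, \emph{Duality theorems for stars and combs I: Arbitrary stars and combs}, J. Graph Theory \textbf{99} (2022); arXiv:2004.00594.

\bibitem{Carmesin} J.~Carmesin, \emph{All graphs have tree-decompositions displaying their topological ends}, Combinatorica \textbf{39} (2019), 545--596.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

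\bibitem{DK} R.~Diestel and D.~K\"uhn, \emph{Graph-theoretical versus topological ends of graphs}, J. Combin. Theory Ser. B \textbf{87} (2003), 197--206.

\bibitem{EK} A.-K.~Elm and J.~Kurkofka, \emph{A tree-of-tangles theorem for infinite tangles}, arXiv:2003.02535.

\bibitem{Jung} H.\,A.~Jung, \emph{Wurzelb\"aume und unendliche Wege in Graphen}, Math. Nachr. \textbf{41} (1969), 1--22.

\bibitem{Kechris} A.\,S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KKP} M.~Koloschin, T.~Krill and M.~Pitz, \emph{End spaces and tree-decompositions}, J. Combin. Theory Ser. B \textbf{161} (2023); arXiv:2205.09865.

\bibitem{KP} J.~Kurkofka and M.~Pitz, \emph{Ends, tangles and critical vertex sets}, Math. Nachr. \textbf{292} (2019); arXiv:1804.00588.

\bibitem{LP} N.~Lorenz and M.~Pitz, \emph{Obstructions for normally spanned sets of vertices}, arXiv:2510.04367.

\bibitem{Marx} D.~Marx, \emph{Parameterized graph separation problems}, Theoret. Comput. Sci. \textbf{351} (2006), 394--406.

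\bibitem{Pitz} M.~Pitz, \emph{Proof of Halin's normal spanning tree conjecture}, Israel J. Math. \textbf{246} (2021); arXiv:2005.02833.

\bibitem{Thomas} R.~Thomas, \emph{A Menger-like property of tree-width: the finite case}, J. Combin. Theory Ser. B \textbf{48} (1990), 67--76.

\end{thebibliography}

\end{document}
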